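\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Complexity of the HD0L ultimate periodicity problem]{Complexity of the HD$\mathbf{0}$L ultimate periodicity problem, and periods of self-affine tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ultimate periodicity of substitutive sequences is decidable in polynomial time, and that the general HD$0$L ultimate periodicity problem is coNP-complete. In any dimension, we compute the group of periods of a coding of a repetitive self-affine tiling with finite local complexity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the results}

The {\em HD$0$L ultimate periodicity problem}, in the form given to it by F. Durand \cite{Du13}, is the following.

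\medskip

{\bf Input:} Morphisms $\sigma:A^*\to A^*$ and $\phi:A^*\to B^*$ over finite alphabets, and $w\in A^*$.

{\bf Question:} Do the words $\phi(\sigma^n(w))$ tend to an infinite sequence of the form $uv^\omega$?

\medskip

In the central case, $w$ is a letter $a$, the word $\sigma(a)$ begins with $a$, and the limit is the {\em morphic sequence} $\phi(\sigma^\omega(a))$. Such a sequence is usually presented in {\em substitutive} form, that is, with $\sigma$ non-erasing and $\phi$ a coding (a letter-to-letter morphism). Every morphic sequence has such a presentation \cite{Cob,AS}.

Decidability was obtained by Durand \cite{Du13} and, independently, by I. Mitrofanov \cite{Mi}. In his comments Durand left open the complexity of the problem, and asked whether anything similar holds for self-similar tilings. We answer both questions. The alphabets are always part of the input.

\begin{theo}\label{theo:P}
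Given a non-erasing endomorphism $\sigma$ prolongable on $a$ and a coding $\phi$, one can decide in polynomial time whether $\phi(\sigma^\omega(a))$ is ultimately periodic.
\end{theo}

\begin{theo}\label{theo:coNP}
The HD0L ultimate periodicity problem is coNP-complete.
\end{theo}

\begin{theo}\label{theo:tilings}
Given a repetitive self-affine tiling of $\mathbb R^k$ with finite local complexity, and a coding of its tiles, one can compute the group of periods of the coded tiling.
\end{theo}

The input of Theorem \ref{theo:tilings} is described in Section \ref{sec:tilings}. The tiles need not lie on a lattice, and no Pisot condition is imposed.

Theorems \ref{theo:P} and \ref{theo:coNP} rest on a bound that holds for arbitrary morphisms (Theorem \ref{theo:bound}): if a morphic sequence with a presentation of size $s$ is ultimately periodic, then its least period and preperiod are at most $2^{s^{O(1)}}$. The characteristic sequence of the multiples of $2^n$ shows that exponential periods do occur.

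Before \cite{Du13,Mi}, decidability was known for D$0$L sequences \cite{HL,Pa86}, for automatic sequences \cite{Ho}, and for primitive substitutions \cite{Du12}. For automatic sequences there are polynomial algorithms \cite{Le,MS,BMMR}. The authors of \cite{BMMR} point out that no efficient procedure was known for morphic sequences or for numeration systems other than the integer bases. Bounds on the period for certain classes of numeration systems are given in \cite{BCFR,CMRR}. In \cite{CMRR}, the primes dividing all the coefficients of the underlying recurrence lead to difficult $p$-adic questions. Our method avoids these questions, and the correspondence of \cite{MR,HR} gives the following.

\begin{coro}\label{coro:ans}
For every fixed abstract numeration system, one can decide in polynomial time whether the set of integers recognized by a given deterministic automaton is ultimately periodic.
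\end{coro}

For tilings, non-periodicity is the hypothesis of the unique composition theorem of B. Solomyak \cite{So98}, recently extended by J. Walton \cite{Wa}. Theorem \ref{theo:tilings} tests this hypothesis. It also applies after a coding, when the coded tiling no longer comes with a substitution.

\subsection{Organization of the paper}

Section \ref{sec:def} fixes the notation and collects some facts on iterated morphisms.

The period is bounded in Section \ref{sec:bound}. The main point is the primitive case. We show that a very long period forces certain ratios of lengths to be rational numbers of small height during many iterations. By Dobrowolski's theorem, these lengths must then form geometric progressions. It follows that the generating series of the sequence satisfies a Mahler equation, and this bounds the orders of its poles.

In Section \ref{sec:morphic} we compute a single candidate for the period and test it on compressed words. This proves Theorem \ref{theo:P} and Corollary \ref{coro:ans}. Section \ref{sec:hd0l} deals with the convergence of $\phi(\sigma^n(w))$ and proves Theorem \ref{theo:coNP}. The results of \cite{Du12,Du13,Mi} are not used.

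Section \ref{sec:tilings} can be read on its own. Theorem \ref{theo:tilings} is proved there by a pumping argument that turns a long period into a shorter one.

\subsection{Questions and comments}

Our polynomial algorithm also applies to growing substitutions with any non-erasing $\phi$, and to arbitrary morphic presentations over an alphabet $A$ of bounded size. For arbitrary morphic presentations over unbounded alphabets we only obtain membership in coNP, because the usual reduction to substitutive form involves a high power of $\sigma$. Our hardness proof uses the question of convergence, so it does not apply to this case. Is this case in P? One would have to handle letters that are permuted cyclically by $\sigma$ and whose images under $\phi$ have different lengths.

We have made no attempt to lower the degrees of our polynomials. For tilings that are not repetitive, we decide whether there are $k$ independent periods (Corollary \ref{coro:nonrep}), but we do not know how to compute a group of periods of smaller rank.

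\section{Words, morphisms and their graphs}\label{sec:def}

\subsection{Words and sequences}

The empty word is $\epsilon$. An integer $Q\geq1$ is a {\em period} of a word or sequence $z$ if $z_i=z_{i+Q}$ whenever both letters exist. A non-empty word is {\em primitive} if it is not a proper power. If $x=uv^\omega$ with $v$ primitive, we call $|v|$ the {\em least period} of $x$ and $|u|$ a {\em preperiod}. We often use the following fact: if $v$ is primitive, all the occurrences in $v^\omega$ of a word of length at least $|v|$ are congruent modulo $|v|$.

We write
$$\phi_n=\phi\circ\sigma^n,\qquad \ell_n(z)=|\phi_n(z)|.$$
A {\em morphic presentation} is a triple $(\sigma,\phi,a)$ such that $\sigma(a)=at$ and the sequence
$$x=\phi(\sigma^\omega(a))=\phi(a)\phi_0(t)\phi_1(t)\phi_2(t)\cdots$$
is infinite. Both morphisms may be erasing.

\subsection{Size of the input}

A {\em straight-line program} is an acyclic context-free grammar with one rule for each variable. It generates one word. We allow the words $\sigma(c)$, $\phi(c)$ and $w$ to be given by such programs, and we denote by $s$ the size of the input. Explicitly given words are a special case.

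From straight-line programs one computes in polynomial time the number of occurrences of each letter, a program for the factor between two positions written in binary, and a program for $\phi_n(w)$ when $n$ is written in unary. We also use two known results.
\begin{itemize}
\item For words given by straight-line programs, one can test equality, and find the first occurrence of one word in another, in polynomial time \cite{Pl,Li}.
\item A word generated by a program of size $g$ has at most $gL$ distinct factors of length $L\geq1$ \cite{Ch}.
\end{itemize}
By the first result, one can test whether a word $z$ has a given period. One can also compute the primitive word of which $z$ is a power, by finding the second occurrence of $z$ in $zz$.

Throughout, $d=\max(2,|A|)$, and $H\geq2$ is a bound on the lengths of $\sigma(c)$, $\phi(c)$ and $w$, with $\log H=O(s)$. We set
$$\Pi=d!,\qquad P=2d^3\Pi^2.$$
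A quantity is {\em polynomial} if it is at most $s^{O(1)}$, and {\em exponential} if it is at most $2^{s^{O(1)}}$. All implied constants are absolute and effective.

\subsection{The graph of a morphism}

The graph of $\sigma$ has vertex set $A$, and one edge from $c$ to $b$ for each occurrence of $b$ in $\sigma(c)$. We denote by $M$ the incidence matrix of $\sigma$. A path is {\em useful} if its last vertex is not erased by $\phi$.

A position in $\phi_n(z)$ is specified by an occurrence of a letter $c_0$ in $z$, a useful path $c_0\to\cdots\to c_n$, and a position $i$ in $\phi(c_n)$. Counted from $0$, it equals
\begin{equation}\label{eq:position}
\ell_n(\alpha_0)+\ell_{n-1}(\alpha_1)+\cdots+\ell_0(\alpha_n)+i,
\end{equation}
where $\alpha_0$ is the prefix of $z$ preceding $c_0$, and $\alpha_j$ is the prefix of $\sigma(c_{j-1})$ preceding the chosen occurrence of $c_j$.

We always delete the letters from which no useful path starts. This changes none of the words $\phi_n(z)$. In a morphic presentation we also delete the letters that are not reachable from $a$.

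A {\em component} is a strongly connected component of the graph. A component $S$ is {\em transient} if it contains no cycle. It is {\em cyclic} if each $\sigma(c)$, $c\in S$, contains exactly one occurrence of a letter of $S$. Otherwise it is {\em expanding}.

Let $S$ be expanding, and let $p\leq d$ be the greatest common divisor of the lengths of its cycles. Then $S$ splits into $p$ {\em classes}, on each of which $M^p$ induces a primitive matrix of spectral radius greater than $1$. By Wielandt's bound \cite{HJ}, the $d^2$-th power of this matrix is positive, so the entries of its $2d^2$-th power are at least $2$. Hence:
\begin{itemize}
\item[(G)] for $j\geq1$, any two letters of the same class are joined by at least $2^j$ paths of length $2d^2pj$.
\end{itemize}

A path is {\em rich} if it meets an expanding component or two cyclic components. A letter $c$ is {\em bounded} if $(\ell_n(c))_n$ is bounded.

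\begin{lemma}\label{lemma:rich}
Let $c\in A$ and $n\geq0$.
\begin{enumerate}
\item If a useful rich path of length $n$ starts from $c$, then there is a divisor $q\leq d^2$ of $P$ such that $\ell_{n+kq}(c)\to\infty$ as $k\to\infty$.
\item Otherwise $\ell_n(c)\leq H^{2d+1}$.
\item If $c$ is bounded and $n\geq2d$, then $\sigma^{n+\Pi}(c)=\sigma^n(c)$.
\end{enumerate}
In particular, $c$ is bounded if and only if no rich path starts from $c$.
\end{lemma}

\begin{proof}
(1) If the path meets an expanding component, take for $q$ the integer $p$ above and insert closed paths of length $kp$. If it meets two cyclic components of sizes $p$ and $p'$, take $q=pp'$. The extra length $kq$ can be shared between the two cycles in at least $k+1$ ways.

(2) A path that is not rich is determined by its length, its first $d$ edges and its last $d$ edges, since in between it turns around a cyclic component. So there are at most $H^{2d}$ such paths of length $n$ from $c$. The last assertion of the lemma follows, because every path extends to a useful one.

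(3) A letter $e$ of $\sigma^d(c)$ is the end of a path that has met a cyclic component. Either no cycle is reachable from $e$, and then $\sigma^d(e)=\epsilon$, or $e$ belongs to this component, say of size $p$. In the second case $\sigma^p(e)=\alpha e\beta$ with $\sigma^d(\alpha\beta)=\epsilon$, so $\sigma^{d+p}(e)=\sigma^d(e)$.
\end{proof}

Below, the prefix of length $i$ of a shorter word is the word itself, and likewise for suffixes.

\begin{lemma}\label{lemma:stable}
\begin{enumerate}
\item For every word $z$ and all $n\geq(i+4)P$, the words $\phi_n(z)$ and $\phi_{n+P}(z)$ have the same prefix and the same suffix of length $i$.
\item For each letter $c$, the sequence $(\ell_{kP}(c))_{k\geq1}$ is constant, or it is positive and tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
A path of length at least $d$ can be lengthened by $\Pi$ by repeating a simple cycle. So the support of $M^{j\Pi}$ increases with $j\geq1$. Each of these supports determines the next, so they are constant from $j=d^2$ on. Thus, for $\rho=\sigma^{d^2\Pi}$, the set of letters of $\rho^k(c)$ does not depend on $k\geq1$.

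Fix $0\leq r<P$ and put $\psi=\phi_r\circ\rho$. Whether $\psi\rho^k(c)$ is empty does not depend on $k\geq0$. After deleting the letters erased by $\psi$, we may therefore suppose that $\rho$ and $\psi$ are non-erasing. In the rest of the proof, ``bounded'' refers to $(\rho,\psi)$. For $r=0$ we have $\phi_{kP}=\psi\rho^{2d\Pi k-1}$, so (2) follows from Lemma \ref{lemma:rich}(3).

For (1) it is enough to treat prefixes, with $z$ a letter $c$. Put $\theta=\rho^{2d\Pi}$. Then $\theta^2=\theta$ on bounded letters. The map sending an unbounded letter to the first unbounded letter of its image under $\theta$ is idempotent. So, if $c$ is unbounded, we can write $\theta(c)=\alpha e\cdots$ and $\theta(e)=\alpha'e\beta$, where $e$ is unbounded and $\alpha,\alpha'$ consist of bounded letters. For $k\geq2$, the word $\theta^k(c)$ begins with $\theta(\alpha)\theta^{k-1}(e)$. If $\alpha'\neq\epsilon$, then $\theta^{k-1}(e)$ begins with $\theta(\alpha')^{k-2}$. If $\alpha'=\epsilon$, then $\theta^{k-1}(e)$ has length at least $k$ and is a prefix of $\theta^k(e)$. In all cases, the prefix of length $i$ of $\psi\theta^k(c)=\phi_{r+d^2\Pi+kP}(c)$ is constant for $k\geq i+2$.
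\end{proof}

\begin{lemma}\label{lemma:descent}
Let $m\geq1$ and $n_1=\lceil d\log_2m\rceil$.
\begin{enumerate}
\item The sequence $(M^n\bmod m)_{n\geq n_1}$ is periodic.
\item If $\phi_n(z)$ has period $m$ for all large $n$, then it has period $m$ for all $n\geq n_1+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The decreasing chain of groups $M^n(\mathbb Z/m\mathbb Z)^A$ is constant from $n_1$ on, and $M$ permutes its last term. Let $T$ be the order of this permutation.

(2) Let $n\geq n_1+d$ and let $N$ be a multiple of $mT\Pi$. Take a position in $\phi_n(z)$. The first $d$ edges of its path contain a cycle. Repeat this cycle so as to lengthen the path by $N$. This gives a position in $\phi_{n+N}(z)$ that carries the same letter.

In \eqref{eq:position}, each old term either keeps its index, or has an index at least $n_1$ that increases by $N$. So the old terms are unchanged modulo $m$. The $N$ new terms form a sequence of period $T\Pi$ modulo $m$, so their sum is a multiple of $m$. The two positions are therefore congruent modulo $m$. It remains to choose $N$ so large that $\phi_{n+N}(z)$ has period $m$.
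\end{proof}

\section{The period of a morphic sequence}\label{sec:bound}

In this section we prove the following bound.

\begin{theo}\label{theo:bound}
There is an explicit polynomial $K=K(s)$ with the following property. If $x=\phi(\sigma^\omega(a))$ is ultimately periodic with least period $m$, then $d+\lceil d\log_2m\rceil\leq K$, and the suffix of $x$ starting at position $\ell_K(a)$ has period $m$.
\end{theo}

\subsection{The case of primitive substitutions}

\begin{prop}\label{prop:primitive}
Suppose that $M$ is primitive with spectral radius $\lambda>1$, and that $\phi$ does not erase all the letters. If every $\phi_n(c)$ is a factor of $v^\omega$, where $v$ is a primitive word of length $m$, then $\log m\leq(d\log_2H)^{O(1)}$.
\end{prop}

Replace $\sigma$ by $\sigma^{2d^2p}$, where $p\leq d$ is the length of a cycle of the map that sends $c$ to the first letter of $\sigma(c)$. Then replace $\phi$ by $\phi\circ\sigma$. This multiplies $\log H$ by $O(d^3)$. Now $\phi$ is non-erasing, each $\sigma(c)$ contains each letter at least twice, and $\sigma(a)$ begins with $a$ for some letter $a$. Put $y=\sigma^\omega(a)$. The sequence $x=\phi(y)=\phi_n(y)$ is periodic with least period $m$. With $g_n=\min_c\ell_n(c)$, we have
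\begin{equation}\label{eq:balanced}
\ell_n(c)\leq H\max_b\ell_{n-1}(b)\leq Hg_n\qquad(n\geq1).
\end{equation}

A {\em return word} to a letter $c$ is a word $u$ that begins with $c$, contains no other $c$, and is such that $uc$ occurs in $y$. Its length is at most $2H$. The word $\phi_k(c)$ has two occurrences in $x$ at distance $\ell_k(u)$, so
\begin{equation}\label{eq:divides}
m\text{ divides }\ell_k(u)\text{ for all large }k.
\end{equation}

\begin{lemma}\label{lemma:frequency}
Let $n\geq1$ be such that $g_n\leq m$. There is a rational number $f>0$ such that, for every return word $u$ and every $k\geq d^2$, the number $f\ell_{n+k}(u)$ is an integer not exceeding $2H^{k+2}$.
\end{lemma}

\begin{proof}
The number of factors of $x$ of length $L$ increases strictly with $L$ until it reaches $m$. So $x$ has at least $g_n$ factors of length $g_n$. One of them, $z$, has frequency $f$ with $0<f\leq1/g_n$. The upper bound follows from \eqref{eq:balanced}.

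Let $u$ be a return word to $c$. For $be\in A^2$, let $V_k(be)$ be the number of occurrences of $be$ in $\sigma^k(uc)$ that start in $\sigma^k(u)$. Then $V_{k+1}=M_2V_k$, where $M_2(b'e',be)$ counts the occurrences of $b'e'$ in $\sigma(be)$ that start in $\sigma(b)$. Let $\nu(be)$ be the number of occurrences of $z$ in $\phi_n(be)$ that start in $\phi_n(b)$. Since $|z|=g_n$, the integer
$$N_k=\sum_{be}\nu(be)V_k(be)$$
counts the occurrences of $z$ in $\phi_{n+k}(uc)$ that start in $\phi_{n+k}(u)$. By \eqref{eq:divides}, the difference
$$N_k-f\ell_{n+k}(u)=\sum_{be}\bigl(\nu(be)-f\ell_n(b)\bigr)(M_2^kV_0)(be)$$
vanishes for large $k$. It satisfies a linear recurrence of order at most $d^2$, so it vanishes for all $k\geq d^2$.
\end{proof}

We use the absolute logarithmic Weil height $h$. It satisfies $h(\xi^j)=|j|h(\xi)$ and $h(\xi\xi')\leq h(\xi)+h(\xi')$. An algebraic integer whose conjugates have modulus at most $C\geq1$ has height at most $\log C$. We need the following weak form of Dobrowolski's theorem \cite{Do}: there is an effective constant $c_0>0$ such that $h(\xi)\geq c_0/D^2$ for every algebraic number $\xi$ of degree $D$ that is neither zero nor a root of unity.

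\begin{lemma}\label{lemma:geometric}
There is $n_0=O(d^6\log H)$ such that, if $g_{n_0}\leq m$, then $\ell_{k+1}(u)=\lambda\ell_k(u)$ for every return word $u$ and every $k\geq d$.
\end{lemma}

\begin{proof}
Let $\chi$ be the minimal polynomial of the linear recurrence sequence $(\ell_k(u))_{k\geq d}$. It divides the characteristic polynomial of $M$, and $\chi(0)\neq0$. By the Perron--Frobenius theorem, $\lambda\leq H$ is a simple root of $\chi$, and all other roots have smaller modulus. Suppose that there is another root $\mu$, and that $g_n\leq m$ with $n\geq1$. We have to bound $n$.

For $\rho\in\{\lambda,\mu\}$, write $\chi(T)/(T-\rho)=\sum_ja_{\rho,j}T^j$ and put
$$E_\rho(k)=\sum_ja_{\rho,j}\,\ell_{k+j}(u).$$
Then $E_\rho(k)=\rho^{k-d}E_\rho(d)$ for $k\geq d$, and $E_\rho(d)\neq0$ by the minimality of $\chi$. Take $k=n+d^2$, and $f$ as in Lemma \ref{lemma:frequency}. We get
$$\Bigl(\frac\mu\lambda\Bigr)^{k-d}=\frac{fE_\mu(k)}{fE_\lambda(k)}\cdot\frac{E_\lambda(d)}{E_\mu(d)}.$$
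The $a_{\rho,j}$ are algebraic integers whose conjugates have modulus at most $(1+H)^d$. So, by Lemma \ref{lemma:frequency}, the two numerators and the two denominators are algebraic integers whose conjugates have modulus at most $H^{O(d^2)}$. Hence $(k-d)\,h(\mu/\lambda)=O(d^2\log H)$.

The number $\mu/\lambda$ has degree at most $d^2$, and $0<|\mu/\lambda|<1$. Thus $h(\mu/\lambda)\geq c_0/d^4$, and $n=O(d^6\log H)$.
\end{proof}

The last step uses Mahler equations, whose link with substitutions goes back to A. Cobham \cite{Cob}. Bounding the poles of a rational solution by means of the leading coefficient is a standard device; see \cite{CDDM}.

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
If $m<g_{n_0}$, then $m\leq H^{n_0+1}$. Otherwise, replace $\phi$ by $\phi_d$ and enlarge $H$ accordingly. By Lemma \ref{lemma:geometric}, $\ell_k(u)=\lambda^k\ell_0(u)$ for all $k\geq0$ and all concatenations $u$ of return words. In particular $\lambda$ is rational, hence an integer.

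Identify $B$ with a set of positive integers and put $X(z)=\sum_ix_iz^i$. For $c\in A$, let $p_c$ be the prefix of $y$ preceding the first occurrence of $c$. Put $F_c(z)=\sum_uz^{\ell_0(u)}$, where $u$ runs over the words such that $p_cuc$ is a prefix of $y$. These words are concatenations of return words to $c$. If $U_{k,c}$ denotes the generating polynomial of the word $\phi_k(c)$, the equality $x=\phi_k(y)$ reads
$$X(z)=\sum_{c\in A}z^{\ell_k(p_c)}U_{k,c}(z)\,F_c(z^{\lambda^k}).$$
The polynomial coefficients in this sum have degree less than $\ell_{k+1}(a)\leq H^{k+2}$.

For $0\leq j\leq d$, take $k=d-j$ and replace $z$ by $z^{\lambda^j}$. The $d+1$ series $X(z^{\lambda^j})$ are thus linear combinations of the at most $d$ series $F_c(z^{\lambda^d})$, with coefficients in $\mathbb Z[z]$ of degree at most $H^{d+2}$. Cramer's rule gives a relation
$$\sum_{j=0}^Jq_j(z)X(z^{\lambda^j})=0,\qquad q_j\in\mathbb Z[z],\quad q_J\neq0,\quad\deg q_j\leq dH^{d+2}.$$

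Since $x$ is periodic, $X$ is a non-zero rational function over $\mathbb Q$ that vanishes at infinity. Its poles are simple and are roots of unity, and $m$ is the least common multiple of their orders. Let $e$ be the largest of these orders. All the primitive $e$-th roots of unity are poles. Let $\zeta$ be a root of unity of order $e\lambda^J$. It is a pole of $X(z^{\lambda^J})$ and, by the maximality of $e$, of no $X(z^{\lambda^j})$ with $j<J$. So $q_J(\zeta)=0$. The degree of $\zeta$ is at least $\sqrt{e/2}$, whence $e\leq2d^2H^{2d+4}$.

Every prime power dividing $m$ is therefore at most $e$. Together with \eqref{eq:divides}, this shows that $m$ divides $\lambda^k\ell_0(u)$ for $k=\lceil\log_2e\rceil$ and any return word $u$.
\end{proof}

\subsection{The general case}

We follow the idea of J.-J. Pansiot \cite{Pa84}, also used in \cite{Du13}, of grouping the bounded letters with their unbounded neighbours. Done directly, this can create a superpolynomial number of new letters. We show that $d^2$ letters suffice when the period is long.

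\begin{proof}[Proof of Theorem \ref{theo:bound}]
Write $x=uv^\omega$ with $|v|=m$. It is enough to show that $m$ is exponential. Indeed, for each $j$ the word $\phi_n(t\sigma(t)\cdots\sigma^j(t))$ occurs in $x$ at position $\ell_n(a)$, so it has period $m$ for large $n$. By Lemma \ref{lemma:descent} it has period $m$ for $n=K$.

Let $C$ be the set of bounded letters. Choose a component $S$ of unbounded letters such that all other letters reachable from $S$ lie in $C$. It is not transient. Put $\psi=\phi_{2d}$ and $E=H^{2d+2}$. By Lemma \ref{lemma:rich}, $\psi\sigma^\Pi=\psi$ on $C$, and $\ell_n(\alpha)\leq E$ for all $n$ and all $\alpha\in C^*$ with $|\alpha|\leq H$.

\smallskip
{\em Step 1: blocks of bounded letters.} For $c\in S$, write $\sigma(c)=\alpha(c)f(c)\cdots$ with $\alpha(c)\in C^*$ and $f(c)\in S$. The image under $\psi$ of the longest prefix of $\sigma^k(c)$ in $C^*$ is
\begin{equation}\label{eq:head}
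\prod_{j=0}^{k-1}\psi\sigma^{k-1-j}\bigl(\alpha(f^j(c))\bigr).
\end{equation}
The factors of index $j\geq d$ form a sequence of period $\Pi$. Suppose that one of them is non-empty. Increasing $k$ by multiples of $\Pi$, we find in $x$ all the powers of a non-empty word of length at most $\Pi E$. Then $m\leq\Pi E$ and we are done.

So we may suppose that all the words \eqref{eq:head} have length at most $dE$, and likewise for suffixes. Then $S$ is not cyclic, since its letters would be bounded. Hence $S$ is expanding. Its letters occur infinitely often in $\sigma^\omega(a)$, so all the words $\phi_n(c)$, $c\in S$, are factors of $v^\omega$.

Call $\gamma\in C^*$ a {\em gap} between $b,c\in S$ if $b\gamma c$ occurs in some $\sigma^k(e)$ with $e\in S$. Consider the last common vertex of the paths leading to these occurrences of $b$ and $c$. Its image contains a factor $b'\gamma'c'$, with $\gamma'\in C^*$, such that for some $j$ the word $\gamma$ consists of the longest suffix of $\sigma^j(b')$ in $C^*$, the word $\sigma^j(\gamma')$, and the longest prefix of $\sigma^j(c')$ in $C^*$. Thus $|\psi(\gamma)|\leq(2d+1)E$. We may suppose that $m>(2d+1)E$.

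\smallskip
{\em Step 2: gaps are determined by their ends.} There is a useful path of length less than $d$ from $S$. Extending it backwards inside $S$, we find $b_0\in S$ with $\psi(b_0)\neq\epsilon$. Let $S_0$ be the class of $b_0$, and $p$ the number of classes of $S$. By (G), there is a multiple $n$ of $\Pi$ such that $|\psi\sigma^n(c)|\geq m$ for all $c\in S_0$.

Let $\gamma$ be a gap between $b,c\in S_0$. The word
$$\psi\sigma^n(b\gamma c)=\psi\sigma^n(b)\,\psi(\gamma)\,\psi\sigma^n(c)$$
occurs in $v^\omega$. The positions of its first and last factors modulo $m$ depend only on $b$ and $c$. Since $|\psi(\gamma)|<m$, the word $\psi(\gamma)$ depends only on $b$ and $c$.

\smallskip
{\em Step 3: a primitive substitution.} Let $\tau$ be the endomorphism of $S_0^*$ obtained from $\sigma^p$ by erasing the letters of $C$. It is primitive, with spectral radius greater than $1$. Let $A_2$ be the set of two-letter factors of the words $\tau^k(e)$. Let $\tau_2$ be the endomorphism of $A_2^*$ that sends $bc$ to the list of the first $|\tau(b)|$ two-letter factors of $\tau(bc)$. It is primitive, with the same spectral radius as $\tau$ \cite[Section V.4]{Qu}.

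Define $\psi_2(bc)=\psi(b\gamma)$, where $\gamma$ is any gap between $b$ and $c$. This morphism does not erase the pairs that begin with $b_0$. By Step 2, each $\psi_2\tau_2^k(bc)$ is a factor of some $\psi\sigma^{k'}(e)$ with $e\in S$, hence of $v^\omega$. Moreover $|A_2|\leq d^2$, and the images of letters under $\tau_2$ and $\psi_2$ have length at most $H^{O(d)}$. By Proposition \ref{prop:primitive}, $m$ is exponential.
\end{proof}

\section{Testing morphic sequences}\label{sec:morphic}

In this section $\sigma(a)=at$, $x=\phi(\sigma^\omega(a))$, and $K$ is given by Theorem \ref{theo:bound}. When $x$ is ultimately periodic, $m$ denotes its least period.

\subsection{Reduction to a single period}

If all the letters of $t$ are bounded, then $x$ is ultimately periodic by Lemma \ref{lemma:rich}(3). This condition is tested on the graph, and we suppose from now on that it fails. Then each $\sigma^j(t)$ contains an unbounded letter. Put
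$$W_0=t\sigma(t)\cdots\sigma^{d^2}(t),\qquad W=\sigma^K(W_0).$$
Some unbounded letter $b$ occurs twice in $W_0$. We compute a factor $ub$ of $W_0$ such that $u$ begins with $b$.

\begin{lemma}\label{lemma:candidate}
Suppose that $x$ is ultimately periodic.
\begin{enumerate}
\item The product of the non-zero numbers $\ell_n(u)$, $K\leq n<K+d^3$, is a multiple of $m$.
\item Suppose that $\sigma$ and $\phi$ are non-erasing, and let $v$ be the primitive word of which $\phi_K(u)$ is a power. Then $|v|=m$ and $v^\omega$ is a suffix of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:rich}, $\ell_n(b)$ tends to infinity along a residue class modulo some $q\leq d^2$. For $n\geq K$, the word $\phi_n(ub)$ occurs in the periodic part of $x$. So $m$ divides $\ell_n(u)$ for all large $n$ in this class and, by Lemma \ref{lemma:descent}(1), for all $n\geq K$ in it. Along the class, $\ell_n(u)$ is unbounded and satisfies a linear recurrence of order at most $d$, so it cannot vanish $d$ times in a row. This proves (1).

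In the non-erasing case we can take $q=1$. Then $\phi_K(u)$ is a factor of the periodic part whose length is a positive multiple of $m$, which gives (2).
\end{proof}

\begin{lemma}\label{lemma:window}
Let $Q\geq1$. If all the words $\phi_n(W)$, $n\geq0$, have period $Q$, then $x$ is ultimately periodic. Conversely, if $x$ is ultimately periodic and $m$ divides $Q$, then all these words have period $Q$.
\end{lemma}

\begin{proof}
The word $\phi_n(W)$ occurs in $x$ at position $\ell_{n+K}(a)$, so the converse follows from Theorem \ref{theo:bound}. The occurrences for $n$ and $n+1$ overlap in $\phi_{n+K}(\sigma(t)\cdots\sigma^{d^2}(t))$. The length of this word tends to infinity by Lemma \ref{lemma:rich}(1). Hence every interval of $Q+1$ positions that is far enough in $x$ lies inside one of these occurrences.
\end{proof}

Fix $Q$. Let $A'$ be the set of letters reachable from the letters of $W$, these included. A {\em defect of level $n$} consists of a factorization $Y_1Y_2$ of $W$ or of some $\sigma(c)$, $c\in A'$, and of integers $i,j\geq1$ with $i+j=Q+1$, such that the $i$-th letter from the right of $\phi_n(Y_1)$ and the $j$-th letter of $\phi_n(Y_2)$ exist and are different.

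\begin{lemma}\label{lemma:defect}
All the words $\phi_n(W)$ have period $Q$ if and only if all the words $\phi(c)$, $c\in A'$, have period $Q$ and there is no defect. If $\phi_n(W)$ has period $Q$ for all $n\leq N+d$, then these words $\phi(c)$ have period $Q$ and there is no defect of level at most $N$.
\end{lemma}

\begin{proof}
Each $c\in A'$ occurs in some $\sigma^k(W)$ with $k<d$. This gives the second assertion and one half of the first. For the other half, take two different letters at distance $Q$ in some $\phi_n(W)$. If they come from the same position of $\sigma^n(W)$, they lie in the same word $\phi(c)$. Otherwise the place where their paths separate gives a defect.
\end{proof}

\subsection{The case of steady presentations}

We call $(\sigma,\phi)$ {\em steady} if both morphisms are non-erasing and $(\ell_n(c))_n$ is eventually constant for every bounded letter $c$. This holds when $\sigma$ is non-erasing and $\phi$ is a coding, since $\ell_n(c)$ is then non-decreasing. So Theorem \ref{theo:P} is a special case of the next result.

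\begin{theo}\label{theo:steady}
Ultimate periodicity is decidable in polynomial time for steady morphic presentations, even when they are given by straight-line programs.
\end{theo}

If $c$ is bounded, the letters of $\sigma^d(c)$ lie in cyclic components that no edge leaves. On such a component $\sigma$ is a cyclic permutation and, by steadiness, $|\phi(\cdot)|$ is constant. We begin by replacing $\phi$ with $\phi_d$, which does not change $x$. We then have:
\begin{itemize}
\item[(B)] if $\alpha$ consists of bounded letters, then $\ell_n(\alpha)$ does not depend on $n$, and the letter of $\phi_n(\alpha)$ at any fixed position is a periodic function of $n\geq0$, with period at most $d$.
\end{itemize}

For each unbounded letter $c$, write $\sigma(c)=\alpha(c)f(c)\cdots$, where $f(c)$ is the first unbounded letter of $\sigma(c)$. The {\em speed} of a cycle of the map $f$ is the sum of $\ell_0(\alpha(e))$ over its letters $e$. Speeds are defined in the same way on the right, using the last unbounded letter. Let $\kappa$ be the least positive speed, left or right, with $\kappa=\infty$ if there is none. It is computable in polynomial time.

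A low speed could delay the first defect for exponentially many levels. The next two lemmas rule this out.

\begin{lemma}\label{lemma:speed}
Suppose that $v^\omega$ is a suffix of $x$, where $v$ is primitive and $vv$ has a straight-line program of size $g$. Then $|v|\leq gd^2\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is a left speed; the other case is symmetric. Then $\sigma^p(e)=\alpha e\cdots$ for some $e$ and $p$, where $\alpha$ consists of bounded letters and $\ell_0(\alpha)=\kappa$. All the factors of the left-infinite word
$$\cdots\phi_{2p}(\alpha)\phi_p(\alpha)\phi_0(\alpha)$$
occur in $x$. By (B), each of its subsequences along an arithmetic progression of difference $\kappa$ has period at most $d$. So this word is periodic, it has the same factors as $v^\omega$, and the subsequences of $v^\omega$ have the same property.

View the letters as integers. Then $v^\omega$ satisfies the linear recurrence with characteristic polynomial $\prod_{j=1}^d(T^{j\kappa}-1)$, whose degree is at most $L=d^2\kappa$. Thus a factor of length $L$ determines everything that follows it. Hence the factors of length $L$ at positions $0,\dots,|v|-1$ are distinct. If $L\geq|v|$ there is nothing to prove. Otherwise these factors occur in $vv$, so $|v|\leq gL$.
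\end{proof}

\begin{lemma}\label{lemma:border}
Let $N\geq1$ and $Q\leq\min(N\kappa,2^N)$. For every word $Y$ and every $j\leq Q$, the $j$-th letter of $\phi_n(Y)$, or its absence, is a periodic function of $n\geq d(N+2)$, with period at most $d$. The same holds for letters counted from the right.
\end{lemma}

\begin{proof}
We first show that $\ell_n(c)\geq Q$ if $c$ is unbounded and $n\geq d(N+1)$. In fewer than $d$ steps, $c$ reaches a letter $e$ of a component $S$ of unbounded letters from which no other unbounded letter is reachable. If $S$ is expanding, the image under $\sigma^d$ of each letter of $S$ contains at least two letters of $S$, so $\ell_n(e)\geq2^{\lfloor n/d\rfloor}$. If $S$ is cyclic of size $p$, then $\sigma^p(e)=\alpha e\beta$, where $\ell_0(\alpha)$ and $\ell_0(\beta)$ are speeds that are not both zero. So $\ell_n(e)\geq\lfloor n/d\rfloor\kappa$. The claim follows.

By this claim and (B), we may suppose that $Y$ is an unbounded letter $c$. For $k\leq n$, the word $\phi_n(c)$ begins with
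$$\phi_{n-1}(\alpha(c))\,\phi_{n-2}(\alpha(f(c)))\cdots\phi_{n-k}(\alpha(f^{k-1}(c)))\,\phi_{n-k}(f^k(c)).$$
The letter $e=f^d(c)$ lies on a cycle of $f$, of length $p\leq d$. If this cycle has positive speed, take $k=d(N+1)$. The first $k$ factors have total length at least $N\kappa\geq Q$, and we conclude by (B). If its speed is zero, take $k=d$. The first $d$ factors are handled by (B). Since $\sigma^p(e)$ begins with $e$, the prefix of length $Q$ of $\phi_{n-d}(e)$ has period $p$ as a function of $n\geq d(N+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:steady}]
After the reductions above, the algorithm is the following.
\begin{enumerate}
\item Compute the primitive word $v$ of which $\phi_K(u)$ is a power. Let $g$ be the size of the program obtained for $vv$. Put $Q=|v|$ and $N=gd^2$, so that $Q\leq2^N$.
\item If $Q>N\kappa$, answer no.
\item Answer yes if and only if $\phi_n(W)$ has period $Q$ for all $n\leq d(N+3)+d^2$.
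\end{enumerate}
It runs in polynomial time. If $x$ is ultimately periodic, it answers yes by Lemmas \ref{lemma:candidate}(2), \ref{lemma:speed} and \ref{lemma:window}.

Conversely, suppose that it answers yes. By Lemma \ref{lemma:defect}, the words $\phi(c)$, $c\in A'$, have period $Q$, and there is no defect of level at most $d(N+2)+d^2$. By Lemma \ref{lemma:border}, the pair of letters compared in a possible defect is periodic from level $d(N+2)$ on, with period at most $d^2$. So there is no defect at all. By Lemmas \ref{lemma:defect} and \ref{lemma:window}, $x$ is ultimately periodic.
\end{proof}

Now let $(\sigma,\phi,a)$ be any morphic presentation, and let $P'$ be any positive integer that satisfies the conclusion of Lemma \ref{lemma:stable}(2) in place of $P$. Replace $(\sigma,\phi)$ by $(\sigma^{P'},\phi_{P'})$ and delete the letters erased by $\phi_{P'}$. This gives a steady presentation of the same sequence, of size polynomial in $s$ and $P'$. With $P'=P$, we obtain a polynomial algorithm for arbitrary morphic presentations over alphabets $A$ of bounded size.

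\begin{proof}[Proof of Corollary \ref{coro:ans}]
An abstract numeration system is an infinite regular language over an ordered alphabet. Its words, listed by length and then lexicographically, represent $0,1,2,\dots$. Fix a complete deterministic automaton for this language, and form its product with the given automaton, completed if necessary. Let $\sigma$ send each state of the product to the ordered list of its successors. Let $\phi$ erase the states whose first coordinate is not final, and send the others to $1$ or $0$ according to whether the second coordinate is final. Add a letter $a$ with $\phi(a)=\epsilon$ and $\sigma(a)=ac_0$, where $c_0$ is the initial state. Then $\phi(\sigma^\omega(a))$ is the characteristic sequence of the recognized set, as in \cite{MR}.

The sequences $(\ell_n(c))_n$ are among those obtained by applying the same construction to the fixed automaton alone. So $P'$ can be chosen to depend only on the numeration system, and Theorem \ref{theo:steady} applies.
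\end{proof}

\subsection{The case of arbitrary presentations}

We need to read letters of $\phi_n(Y)$ for exponential $n$. When $\phi$ is the identity, a deterministic algorithm is given in \cite{SS}. For our purpose a non-deterministic one is enough.

\begin{lemma}\label{lemma:access}
The following problem is in NP: given $\sigma$, $\phi$, a word $Y$, a letter $b$, and integers $n,j$ in binary, does the $j$-th letter of $\phi_n(Y)$ exist and equal $b$?
\end{lemma}

\begin{proof}
Call an edge $c\to c'$ inside a component $S$ {\em leftmost} if it corresponds to the first occurrence of a letter of $S$ in $\sigma(c)$. Consider the path leading to the $j$-th letter. Suppose that it uses an edge $c\to c'$ inside $S$ that is not leftmost. Then $S$ is expanding, with $p$ classes say, and this occurrence of $c'$ is preceded in $\sigma(c)$ by a letter $c''$ of the same class. Suppose that the path then stays in $S$ for $2d^2pk$ more steps, with $k\geq1$. By (G), we can reroute it through $c''$ in at least $2^k$ ways, and each way gives an earlier position. So $2^k<j$.

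Thus, in each component, the path follows leftmost edges except during its last $O(d^3\log(2j))$ steps. Leftmost edges lead in at most $d$ steps to a simple cycle, which they then repeat. The path is therefore a concatenation of polynomially many edges and of at most $d$ powers of simple cycles. We guess it in this form, with exponents in binary, together with its starting position in $Y$ and the position in the last word $\phi(c_n)$.

It remains to check that \eqref{eq:position} equals $j-1$. Let $V$ be the vector counting the letters of $\sigma^k(Y)$ to the left of the path. Along an edge, $V$ is replaced by $MV+V'$, where $V'$ counts the letters of the corresponding prefix $\alpha_{k+1}$. So \eqref{eq:position} is obtained from a product of non-negative integer matrices of size at most $d+1$. We compute it by repeated squaring, replacing every entry greater than $j$ by $j$. This truncation is compatible with sums and products.
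\end{proof}

\begin{prop}\label{prop:morphic}
Ultimate periodicity of morphic sequences is in coNP, for arbitrary presentations.
\end{prop}

\begin{proof}
Let $Q$ be the product in Lemma \ref{lemma:candidate}(1). By Lemmas \ref{lemma:window} and \ref{lemma:defect}, $x$ is not ultimately periodic if and only if some $\phi(c)$, $c\in A'$, does not have period $Q$, or there is a defect. The first condition is tested directly. If there is a defect, then by Lemma \ref{lemma:stable} there is one of level less than $(Q+5)P$. We guess it and check it with Lemma \ref{lemma:access}, applied to $Y_2$ and to the mirror images of $\sigma$, $\phi$ and $Y_1$.
\end{proof}

\section{Testing HD$0$L sequences}\label{sec:hd0l}

Let $(\sigma,\phi,w)$ be any input. By Lemma \ref{lemma:stable}, for each residue $r$ modulo $P$ the words $\phi_{r+kP}(w)$ are eventually constant or tend to an infinite sequence. Let $x^{(r)}$ be their limit. The answer to the problem is yes if and only if the $x^{(r)}$ are infinite, ultimately periodic and all equal.

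\begin{lemma}\label{lemma:limits}
Given $r$ in binary, one can select in polynomial time a true statement among the following three.
\begin{enumerate}
\item $x^{(r)}$ is finite.
\item $x^{(r)}=zv^\omega$, where $|z|$ and $|v|$ are exponential and $v\neq\epsilon$.
\item $x^{(r)}=zx'$, where $|z|$ is exponential and $x'$ is morphic.
\end{enumerate}
In the third case one also computes a morphic presentation of $x'$.
\end{lemma}

\begin{proof}
Say that $(c,r)$ is {\em long} if $\ell_{r+kP}(c)\to\infty$. We use three properties.

First, if $(c,r)$ is not long, then $\ell_n(c)\leq H^{2d+1}$ for all $n\equiv r\pmod P$, by Lemma \ref{lemma:rich}. By Lemma \ref{lemma:stable}, we can therefore decide whether $(c,r)$ is long by comparing $\ell_n(c)$ with $H^{2d+1}$ for $n=r+(H^{2d+1}+5)P$. Truncated repeated squaring does this in polynomial time.

Second, if $(c,r)$ is long, Lemma \ref{lemma:rich} gives a divisor $q\leq d^2$ of $P$ such that $(c,r')$ is long for all $r'\equiv r\pmod q$.

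Third, if $(c,r)$ is long and $c\to c'$ is an edge inside a component, then $(c',r-1)$ is long. Indeed, this edge lies on a simple cycle, so there is a path of length $P-1$ from $c'$ to $c$.

If no letter $c$ of $w$ has $(c,r)$ long, we are in case (1). Otherwise let $c_0$ be the first such letter, and let $c_{i+1}$ be the first letter of $\sigma(c_i)$ such that $(c_{i+1},r-i-1)$ is long. This defines an infinite path. By the third property, it follows leftmost edges as long as it stays in a component $S$. So after $d$ steps in $S$ it turns around a simple cycle, of length $p$ say.

Suppose that the path leaves $S$ by the edge $c_i\to c_{i+1}$. This edge lies to the left of the leftmost edge from $c_i$ inside $S$. Let $q$ be given by the second property for $(c_{i+1},r-i-1)$. If the path had already been on its cycle at step $i-pq$, it would have left $S$ at that step. Hence it uses at most $d+d^3$ edges inside any component that it leaves. From step $d^4$ on, it therefore turns forever around a simple cycle, which we can compute. Let $p$ be the length of this cycle, and put $b=c_{d^4}$ and $r'=r-d^4$. Write $\sigma^p(b)=\alpha bt$, where the displayed occurrence of $b$ is the one on the path.

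The letters that branch off to the left of the path are not long at the corresponding residues. Hence $x^{(r)}=zx'$, where $|z|\leq(d^4+1)H^{2d+2}$ and $x'$ is the limit of $\phi_n(b)$ along $n\equiv r'\pmod P$. For the same reason, $\ell_n(\alpha)\leq pH^{2d+2}$ for all $n\equiv r'\pmod p$.

Choose $n_0\equiv r'\pmod p$ with $d\leq n_0<d+p$. We can test whether $\ell_{n_0+kp}(\alpha)=0$ for all $k\geq0$, since by the Cayley--Hamilton theorem it suffices to consider $k<d$. If this holds, then
$$x'=\phi_{n_0}\bigl(b\,t\,\sigma^p(t)\,\sigma^{2p}(t)\cdots\bigr).$$
We obtain a presentation of $x'$ from $(\sigma^p,\phi_{n_0})$ by adding a letter $a$ with respective images $at$ and $\phi_{n_0}(b)$. This is case (3).

Otherwise $\ell_n(\alpha)>0$ for some $n\geq d$ with $n\equiv r'\pmod p$. Repeating a cycle in a useful path gives $\ell_{n+kP}(\alpha)>0$ for all $k\geq0$. Now let $n$ tend to infinity along $n\equiv r'\pmod P$. The word $\phi_n(b)$ begins with $\phi_{n-p}(\alpha)\phi_{n-2p}(\alpha)\cdots$. Each of these factors is eventually constant. Their limits form a sequence of period $P/p$ and are not all empty. So $x'=v^\omega$ with $0<|v|\leq PH^{2d+2}$. This is case (2).
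\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:coNP}]
By Lemma \ref{lemma:limits} and Theorem \ref{theo:bound}, we can compute an exponential number $E$ that bounds the least period and preperiod of every ultimately periodic $x^{(r)}$. Two such sequences are equal as soon as their first $E+E^2$ letters agree. So the answer is no if and only if, for some $r$, one of the following holds:
\begin{itemize}
\item Lemma \ref{lemma:limits} gives case (1);
\item it gives case (3), and $x'$ is not ultimately periodic;
\item for some $j\leq E+E^2$, the $j$-th letters of $x^{(r)}$ and $x^{(0)}$ exist and differ.
\end{itemize}
We guess $r$. The second condition is in NP by Proposition \ref{prop:morphic}. The third is in NP by Lemma \ref{lemma:access}, since the $j$-th letter of $x^{(r)}$ is that of $\phi_{r+(j+4)P}(w)$. Hence the problem is in coNP.

For hardness we use the encoding of truth assignments by residues due to L. Stockmeyer and A. Meyer \cite{SM}. Take a formula in $3$-conjunctive normal form. Let $p_j$ be the $j$-th prime, and let an integer $n$ encode the assignment in which the $j$-th variable is true exactly when $p_j$ divides $n$. Every assignment is encoded by infinitely many integers. The value of a clause $F$ depends only on $n$ modulo the product $q_F$ of the primes attached to its variables.

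Take letters $(F,i)$ with $i\in\mathbb Z/q_F\mathbb Z$, and put $\sigma(F,i)=(F,i+1)(F,i+1)$. Put $\phi(F,i)=0$ if $i$ falsifies $F$, and $\phi(F,i)=\epsilon$ otherwise. Let $w$ be the product of the letters $(F,0)$. This input has polynomial size when written explicitly. The word $\phi_n(w)$ is empty if $n$ satisfies the formula, and consists of at least $2^n$ zeros otherwise. So the answer is yes if and only if the formula is unsatisfiable.
\end{proof}

If $(\sigma,\phi)$ is steady, so is the presentation in case (3) of Lemma \ref{lemma:limits}. Hence the classical form of the problem, in which convergence is promised, is in P for steady inputs and any word $w$: it suffices to test $x^{(0)}$.

\section{Periods of self-affine tilings}\label{sec:tilings}

\subsection{Tilings, codings and patches}

Let $L$ be an expansive linear map of $\mathbb R^k$. Let $T_c$, $c\in A$, be finitely many non-empty compact sets, each the closure of its interior, such that
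$$LT_c=\bigcup_{b\in A}\ \bigcup_{\delta\in D_{bc}}(T_b+\delta),$$
where the sets $D_{bc}$ are finite and the pieces have disjoint interiors. We represent the tile $T_c+t$ by the labelled point $(t,c)$, and we put
$$\sigma(t,c)=\{(Lt+\delta,b):b\in A,\ \delta\in D_{bc}\}.$$
A {\em self-affine tiling} is a set $\Lambda\subset\mathbb R^k\times A$ with $\sigma(\Lambda)=\Lambda$, whose tiles cover $\mathbb R^k$ and have disjoint interiors. It can be written $\Lambda=\bigcup_n\sigma^n(\Lambda_0)$ with $\Lambda_0$ finite and $\Lambda_0\subset\sigma(\Lambda_0)$: take the tiles that contain the origin.

A {\em site} is the position $t$ of an element $(t,c)$ of $\Lambda$. Let $B_R$ be the closed ball of radius $R$ about $0$. The {\em $R$-patch} at a site $t$ is the part of $\Lambda-t$ that lies in $B_R$. The tiling has {\em finite local complexity} if there are finitely many $R$-patches for each $R$. It is {\em repetitive} if each of these patches occurs at a relatively dense set of sites.

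A {\em coding} $\phi$ assigns to each $c\in A$ a finite subset $\phi(c)$ of $\mathbb R^k\times B$. The coded tiling is the set
$$X=\bigcup_{(t,c)\in\Lambda}(\phi(c)+t),$$
which we suppose non-empty. Identifying or forgetting some labels is the case where each $\phi(c)$ is one point. The group $\Per(X)=\{v:X+v=X\}$ is discrete.

The input of Theorem \ref{theo:tilings} consists of $L$, the sets $D_{bc}$, $\Lambda_0$ and $\phi$. All coordinates are real algebraic numbers, so that exact computation is possible. The hypotheses on $\Lambda$ are promised, and the shapes $T_c$ need not be given.

Replacing $\sigma$ by a power, we suppose that $\|L^{-1}\|\leq1/2$. After a change of scale, all the points of $D_{bc}$ and $\phi(c)$ lie in $B_1$. Then $T_c\subset B_1$, so every point of $\mathbb R^k$ is within distance $1$ of a site.

\begin{lemma}\label{lemma:patches}
Suppose that $\Lambda$ has finite local complexity. Given an integer $R\geq2$, one can compute the part of $\Lambda$ in $B_R$, the list of $R$-patches, and $\Per(X)\cap B_R$.
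\end{lemma}

\begin{proof}
If $Lt+\delta\in B_R$, then $t\in B_R$. So the parts of $\sigma^n(\Lambda_0)$ in $B_R$ form an increasing sequence in which each term determines the next. We iterate until it is stationary.

The elements of $\Lambda$ within distance $R$ of $Lt+\delta$ come from elements within distance $(R+2)/2\leq R$ of $t$. So the $R$-patch at $t$ determines the $R$-patches at the sites of $\sigma(t,c)$. We start from the sites of $\Lambda_0$ and apply this rule until no new patch appears.

A vector $v\in B_R$ is a period if and only if $X$ and $X+v$ agree within distance $1$ of every site. This is read on the $(R+2)$-patches. The candidates are the vectors joining one fixed point of $X$ to the points of $X$ within distance $R$ of it.
\end{proof}

\subsection{Shortening a period}

From now on $\Lambda$ is repetitive and has finite local complexity. Put $X_n=L^{-n}X$, so that $\Per(X_n)=L^{-n}\Per(X)$. Define $\psi_0=\phi$ and $\psi_{n+1}(c)=L^{-1}\bigcup_{b}(\psi_n(b)+D_{bc})$. By induction, all the points of $\psi_n(c)$ lie in $B_1$, and
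$$X_n=\bigcup_{(t,c)\in\Lambda}(\psi_n(c)+t).$$
So, for every $n$, the labels of $X_n$ at a point are determined by the part of $\Lambda$ within distance $1$ of this point.

By repetitivity and Lemma \ref{lemma:patches}, we can find an integer $R\geq2$ such that every ball of radius $R-1$ contains sites with all the possible $3$-patches. The next observation is of the kind used in \cite{So98,Wa}.

\begin{lemma}\label{lemma:local}
If $|\eta|\leq1$, and $X_n$ and $X_n+\eta$ agree on a ball of radius $R$, then $\eta\in\Per(X_n)$.
\end{lemma}

\begin{proof}
Whether $X_n$ and $X_n+\eta$ agree within distance $1$ of a site depends only on the $3$-patch at this site. Every $3$-patch occurs at a site within distance $R-1$ of the centre of the ball.
\end{proof}

Let $U,U'$ be $(R+3)$-patches and let $|o|\leq2$. We say that $(U,U',o)$ is {\em $n$-good} if $X_n-s$ and $X_n-t+o$ agree on $B_R$, where $s$ and $t$ are sites with patches $U$ and $U'$. This does not depend on the choice of $s$ and $t$. Suppose that $(U,U',o)$ is $n$-good and that $|o'|\leq2$. Then:
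\begin{itemize}
\item[(a)] if $(U,U',o')$ is $n$-good and $|o'-o|\leq1$, then $o'-o\in\Per(X_n)$;
\item[(b)] if $o'-o\in\Per(X_n)$, then $(U,U',o')$ is $n$-good.
\end{itemize}
Property (a) follows from Lemma \ref{lemma:local}, and (b) from the definition.

These triples are a variant of the overlaps of \cite{So97}. Infinitely many vectors $o$ may occur, so we record each of them only approximately. We keep exactly the differences between neighbouring ones.

\begin{prop}\label{prop:pumping}
One can compute integers $N\geq1$ and $C\geq\|L\|^N$ such that, for every $v\in\Per(X)$, there are $1\leq j\leq N$ and $v'\in\Per(X)$ with $|v'-L^{-j}v|\leq C$.
\end{prop}

\begin{proof}
Fix a finite partition of $B_1$ into cells of diameter at most $1$. An {\em $n$-pair} is a pair of sites $(s,t)$ whose {\em offset} $o=t-s-L^{-n}v$ lies in $B_1$. Its {\em type} consists of the $(R+3)$-patches $U,U'$ at $s,t$ and of the cell containing $o$. Since $L^{-n}v\in\Per(X_n)$, the triple $(U,U',o)$ is $n$-good.

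Two $n$-pairs $(s,t)$ and $(s',t')$, possibly equal, are {\em neighbours} if $|s-s'|\leq2$. The unit balls about the sites form a locally finite closed cover of $\mathbb R^k$. Hence every site $s$ belongs to an $n$-pair $(s,t)$, and any two $n$-pairs are joined by a chain of neighbours.

For each ordered couple of neighbours, record their two types and the difference $o'-o=(t'-t)-(s'-s)$ of their offsets. Let $G_n$ be the set of these records. Since $|t'-t|\leq4$, the differences lie in a finite set computed from the $4$-patches. So we can compute a bound $N$, independent of $v$ and $n$, for the number of possible sets $G_n$. There are $0\leq n<n'\leq N$ such that $G_n=G_{n'}$.

By (a), the offsets of all the $n$-pairs of a given type $\theta$ have the same class $\bar o(\theta)$ modulo $\Per(X_n)$. For each record $(\theta,\theta',\Delta)$ in $G_n$, we have $\bar o(\theta')=\bar o(\theta)+\Delta$.

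Choose an $n$-pair and an $n'$-pair of the same type, with offsets $o_1$ and $o_2$. Put $\eta=o_1-o_2$, so that $|\eta|\leq1$. We claim that every $n'$-pair, of type $\theta$ and offset $o$, satisfies $o+\eta\in\bar o(\theta)$. This holds for the chosen pair. Since $G_{n'}=G_n$, it passes from any $n'$-pair to its neighbours, which proves the claim.

By (b), the triple $(U,U',o+\eta)$ is therefore $n$-good for every $n'$-pair $(s,t)$. Now
$$X_n-t+o+\eta=X_n-s-(L^{-n'}v-\eta).$$
So $X_n$ and $X_n-(L^{-n'}v-\eta)$ agree within distance $R$ of every site $s$, that is, everywhere. Hence $v'=L^{n-n'}v-L^n\eta$ is a period of $X$, and we take $j=n'-n$.
\end{proof}

\subsection{Computation of the group of periods}

\begin{lemma}\label{lemma:next}
Let $e_1,\dots,e_i$, with $0\leq i<k$, be linearly independent periods of $X$, and let $E$ be their linear span. One can compute a number $R'$ such that, if $X$ has a period outside $E$, then it has one of norm at most $R'$.
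\end{lemma}

\begin{proof}
Put $e=|e_1|+\cdots+|e_i|$. Compute $\gamma>0$ such that every $\nu\in E$ with $|\nu|\geq1/2$ satisfies $|\langle\nu,e_l\rangle|\geq\gamma$ for some $l$. Choose an integer $J>N(1+2C^2/\gamma)$.

Let $v$ be a shortest period outside $E$, and let $h\leq|v|$ be its distance to $E$. Adding an integer combination of the $e_l$ to $v$, we obtain a period $v_0$ whose orthogonal projection on $E$ has norm at most $e$. As $|v_0|\leq h+e$, it is enough to prove that $h\leq2(C^2+Je)$. Suppose the contrary.

For $\mathbf a\in\{0,\dots,J-1\}^i$, put $v_{\mathbf a}=v_0+\sum_la_le_l$. This is a period at distance $h$ from $E$, and its projection on $E$ has norm at most $Je$. Proposition \ref{prop:pumping} gives an index $j$ and a period $v'_{\mathbf a}$ with
$$|v'_{\mathbf a}|\leq(h+Je)/2+C<h\leq|v|.$$
By the choice of $v$, this period lies in $E$. So $v_{\mathbf a}$ is within distance $C^2$ of $L^jE$.

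For each $j\leq N$, choose a unit vector $\nu_j\in E+\mathbb Rv$ orthogonal to $L^jE$. This is possible because $\dim L^jE=i$. We have shown that each $\mathbf a$ satisfies, for some $j$,
\begin{equation}\label{eq:slab}
|\langle\nu_j,v_{\mathbf a}\rangle|\leq C^2.
\end{equation}
Fix an index $j$ for which \eqref{eq:slab} has a solution. Write $\nu_j=\nu'+\nu''$ with $\nu'\in E$ and $\nu''\perp E$. Then $|\nu''|h\leq C^2+Je$, so $|\nu''|<1/2$ and $|\nu'|>1/2$. If $i=0$, this is absurd. Otherwise $|\langle\nu_j,e_l\rangle|\geq\gamma$ for some $l$, so \eqref{eq:slab} has at most $(1+2C^2/\gamma)J^{i-1}$ solutions $\mathbf a$. Summing over $j$ gives fewer than $J^i$ vectors $\mathbf a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:tilings}]
Start with $i=0$. By Lemmas \ref{lemma:next} and \ref{lemma:patches}, we either find a period $e_{i+1}$ outside $E$ or learn that $\Per(X)\subset E$. After at most $k$ rounds we have $\Per(X)\subset E$. Then $\Per(X)$ is generated by its elements of norm at most $|e_1|+\cdots+|e_i|$, which we can list.
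\end{proof}

As in dimension one \cite{Du13}, primitive components allow us to remove repetitivity when we ask for full periodicity.

\begin{coro}\label{coro:nonrep}
Given a self-affine tiling of $\mathbb R^k$ with finite local complexity, not necessarily repetitive, and a coding, one can decide whether the coded tiling has $k$ linearly independent periods.
\end{coro}

\begin{proof}
Choose a label $c$ that occurs in $\Lambda$ and lies in a component of the graph of $\sigma$ that no edge leaves. Let $p$ be the number of classes of this component, and fix $(t,c)\in\Lambda$. The sets $L^n(T_c+t)$ contain arbitrarily large balls, and $\sigma^p$ is primitive on the class of $c$. So there are a positive multiple $n$ of $p$ and an element $(L^nt+\delta,c)$ of $\sigma^n(t,c)$ such that all the elements of $\Lambda$ within distance $2$ of it belong to $\sigma^n(t,c)$. We find them by exhaustive search, using Lemma \ref{lemma:patches}. Then $T_c+\delta$ lies in the interior of $L^nT_c$.

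Put $t_0=(I-L^n)^{-1}\delta$. Then $(t_0,c)\in\sigma^n(t_0,c)$, and the tile $T_c+t_0$ lies in the interior of its image under $L^n$. It follows that $0$ is an interior point of this tile. Hence $\Lambda'=\bigcup_j\sigma^{jn}(t_0,c)$ is a self-affine tiling for $\sigma^n$. Its patches occur in $\Lambda$, and it is repetitive by primitivity.

Let $X'$ be the coding of $\Lambda'$ by $\phi$. If $X$ has $k$ independent periods, then $X'$ is a translate of $X$, because the part of $X'$ in any ball appears in $X$. So the answer is yes if and only if $X'$ is non-empty, $\Per(X')$ has rank $k$, and its generators are periods of $X$. These conditions are decidable by Theorem \ref{theo:tilings} and Lemma \ref{lemma:patches}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Allouche and Shallit 2003]{AS}
J.-P. Allouche and J. Shallit.
{\em Automatic Sequences: Theory, Applications, Generalizations}.
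Cambridge University Press, 2003.

\bibitem[Bell et al.\ 2009]{BCFR}
J. Bell, \'E. Charlier, A. S. Fraenkel, and M. Rigo.
A decision problem for ultimately periodic sets in non-standard numeration systems.
{\em Internat. J. Algebra Comput.} {\bf 19} (2009), 809--839.

\bibitem[Boigelot et al.\ 2017]{BMMR}
B. Boigelot, I. Mainz, V. Marsault, and M. Rigo.
An efficient algorithm to decide periodicity of $b$-recognisable sets using MSDF convention.
In {\em ICALP 2017}. arXiv:1702.03715.

\bibitem[Charikar et al.\ 2005]{Ch}
M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai, and A. Shelat.
The smallest grammar problem.
{\em IEEE Trans. Inform. Theory} {\bf 51} (2005), 2554--2576.

\bibitem[Charlier et al.\ 2022]{CMRR}
\'E. Charlier, A. Massuir, M. Rigo, and E. Rowland.
Ultimate periodicity problem for linear numeration systems.
{\em Internat. J. Algebra Comput.} {\bf 32} (2022). arXiv:2007.08147.

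\bibitem[Chyzak et al.\ 2018]{CDDM}
F. Chyzak, T. Dreyfus, P. Dumas, and M. Mezzarobba.
Computing solutions of linear Mahler equations.
{\em Math. Comp.} {\bf 87} (2018), 2977--3021.

\bibitem[Cobham 1968]{Cob}
A. Cobham.
On the Hartmanis--Stearns problem for a class of tag machines.
In {\em Ninth Annual Symposium on Switching and Automata Theory}, pp. 51--60, 1968.

\bibitem[Dobrowolski 1979]{Do}
E. Dobrowolski.
On a question of Lehmer and the number of irreducible factors of a polynomial.
{\em Acta Arith.} {\bf 34} (1979), 391--401.

\bibitem[Durand 2012]{Du12}
F. Durand.
HD0L $\omega$-equivalence and periodicity problems in the primitive case.
{\em Unif. Distrib. Theory} {\bf 7} (2012), 199--215.

\bibitem[Durand 2013]{Du13}
F. Durand.
Decidability of the HD0L ultimate periodicity problem.
{\em RAIRO Theor. Inform. Appl.} {\bf 47} (2013), 201--214. arXiv:1111.3268.

\bibitem[Harju and Linna 1986]{HL}
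T. Harju and M. Linna.
On the periodicity of morphisms on free monoids.
{\em RAIRO Inform. Th\'eor. Appl.} {\bf 20} (1986), 47--54.

\bibitem[Honkala 1986]{Ho}
J. Honkala.
A decision method for the recognizability of sets defined by number systems.
{\em RAIRO Inform. Th\'eor. Appl.} {\bf 20} (1986), 395--403.

\bibitem[Honkala and Rigo 2004]{HR}
J. Honkala and M. Rigo.
Decidability questions related to abstract numeration systems.
{\em Discrete Math.} {\bf 285} (2004), 329--333.

\bibitem[Horn and Johnson 1990]{HJ}
R. A. Horn and C. R. Johnson.
{\em Matrix Analysis}.
Cambridge University Press, 1990.

\bibitem[Leroux 2005]{Le}
J. Leroux.
A polynomial time Presburger criterion and synthesis for number decision diagrams.
In {\em LICS 2005}, pp. 147--156.

\bibitem[Lifshits 2007]{Li}
Y. Lifshits.
Processing compressed texts: a tractability border.
In {\em CPM 2007}, Lecture Notes in Comput. Sci. 4580, pp. 228--240.

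\bibitem[Maes and Rigo 2002]{MR}
A. Maes and M. Rigo.
More on generalized automatic sequences.
{\em J. Autom. Lang. Comb.} {\bf 7} (2002), 351--376.

\bibitem[Marsault and Sakarovitch 2013]{MS}
V. Marsault and J. Sakarovitch.
Ultimate periodicity of $b$-recognisable sets: a quasilinear procedure.
In {\em DLT 2013}, Lecture Notes in Comput. Sci. 7907, pp. 362--373.

\bibitem[Mitrofanov 2011]{Mi}
I. Mitrofanov.
A proof for the decidability of HD0L ultimate periodicity.
arXiv:1110.4780 (2011).

\bibitem[Pansiot 1984]{Pa84}
J.-J. Pansiot.
Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es.
In {\em ICALP 1984}, Lecture Notes in Comput. Sci. 172, pp. 380--389.

\bibitem[Pansiot 1986]{Pa86}
J.-J. Pansiot.
Decidability of periodicity for infinite words.
{\em RAIRO Inform. Th\'eor. Appl.} {\bf 20} (1986), 43--46.

\bibitem[Plandowski 1994]{Pl}
W. Plandowski.
Testing equivalence of morphisms on context-free languages.
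In {\em ESA 1994}, Lecture Notes in Comput. Sci. 855, pp. 460--470.

\bibitem[Queff\'elec 1987]{Qu}
M. Queff\'elec.
{\em Substitution Dynamical Systems---Spectral Analysis}.
Lecture Notes in Math. 1294, Springer-Verlag, 1987.

\bibitem[Shallit and Swart 1999]{SS}
J. Shallit and D. Swart.
An efficient algorithm for computing the $i$'th letter of $\varphi^n(a)$.
In {\em SODA 1999}, pp. 768--775.

\bibitem[Solomyak 1997]{So97}
B. Solomyak.
Dynamics of self-similar tilings.
{\em Ergodic Theory Dynam. Systems} {\bf 17} (1997), 695--738.

\bibitem[Solomyak 1998]{So98}
B. Solomyak.
Nonperiodicity implies unique composition for self-similar translationally finite tilings.
{\em Discrete Comput. Geom.} {\bf 20} (1998), 265--279.

\bibitem[Stockmeyer and Meyer 1973]{SM}
L. J. Stockmeyer and A. R. Meyer.
Word problems requiring exponential time.
In {\em STOC 1973}, pp. 1--9.

\bibitem[Walton 2025]{Wa}
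J. J. Walton.
Recognisability for generalised hierarchical pattern spaces of finite local complexity.
arXiv:2509.21001 (2025).

\end{thebibliography}

\end{document}
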